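\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{theorem}{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\sY}{{\mathsf Y}}
\newcommand{\coffin}{{\mathfrak c}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Two monotone limits for diffusing and vanishing particles: Schr\"odinger systems with unbalanced marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Georgiou and Pavon showed that the Schr\"odinger bridge for a diffusion with killing is governed by a generalized Schr\"odinger system, and that this system has exactly one solution up to scaling. Their proof uses contraction in the Hilbert metric for compactly supported marginals, and refers to earlier work for the other cases. We give a short, self-contained proof of the whole theorem. We damp one half of the Fortet-IPF-Sinkhorn iteration and place a floor, essentially a median of the transition kernel, under the other half. The iterates then converge monotonically, and their limits converge monotonically to a solution as the damping is removed. The only tools are Tonelli's theorem and monotone and dominated convergence. No compactness, continuity of the kernel, or finiteness of entropy is needed.
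\end{abstract}

\section{Introduction}

Suppose that a drop of fluorescent molecules is photographed twice under a microscope. Between the two exposures the molecules diffuse, and some of them bleach and are lost from view. A model for the motion and the bleaching is available, but it predicts neither the shape nor the total brightness of the second image. Can the model be corrected, by one factor attached to where a molecule starts and another attached to its final state, so that it reproduces both images? And is there only one such correction?

For particles that are never lost, this question goes back to Schr\"odinger \cite{Sch31}, and the equations for the two factors form the {\em Schr\"odinger system}. Fortet \cite{For40} solved it by successive approximations under additional hypotheses, and the work of Beurling \cite{Beu60} and Jamison \cite{Jam74} settled the case of positive continuous kernels. Later approaches rest on entropy minimization \cite{Leo14,Nut22}, on the Hilbert metric \cite{CGP16}, and on stability under weak convergence \cite{GNB22}.

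Chen, Georgiou and Pavon \cite{CGP21} accounted for losses by adjoining a coffin state to the state space. They obtained a generalized Schr\"odinger system in four unknown functions, whose solution gives the corrected drift and killing rate. Their main theorem \cite[Theorem 9]{CGP21} asserts that the solution exists and is unique up to scaling. Related problems with killing, and with switching between regimes, have since been studied in \cite{EMG24,ZC25,EKRW26}.

The purpose of this paper is to prove that theorem by elementary means. Our viewpoint is closest to Fortet's, as presented by Essid and Pavon \cite{EP19} and by L\'eonard \cite{Leo19}. We replace his single monotone limit by two, taken in opposite directions, and the additional hypotheses are then no longer needed. One argument covers bounded and unbounded supports, and equal and unequal masses.

The paper is organized as follows. Section \ref{sec:prelim} states a result on positive kernels, and Section \ref{sec:unbalanced} states the theorem of \cite{CGP21}. Section \ref{sec:comparison} compares our proof with earlier ones and identifies the ideas that we borrow. An example and concluding remarks follow in Sections \ref{sec:example} and \ref{sec:conclusion}. The complete proof consists of Appendices A and B.

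\section{Preliminaries on the Schr\"odinger system}\label{sec:prelim}

Unknown functions are measurable and take values in $[0,\infty]$, with the usual conventions $1/0=\infty$, $1/\infty=0$ and $0\cdot\infty=0$. Let $(\sX,\mu)$ and $(\sY,\nu)$ be probability spaces, let $k:\sX\times\sY\to(0,\infty)$ be measurable, and set
\[
Kg(x)=\int k(x,y)g(y)\,\nu(dy),\qquad K^\dagger f(y)=\int k(x,y)f(x)\,\mu(dx).
\]
By Tonelli's theorem,
\begin{equation}\label{eq:tonelli}
\int f\,Kg\,d\mu=\int g\,K^\dagger f\,d\nu .
\end{equation}
The static Schr\"odinger system is
\begin{equation}\label{eq:static}
f\,Kg=1\quad\mu\text{-a.e.},\qquad g\,K^\dagger f=1\quad\nu\text{-a.e.}
\end{equation}
It says that the measure $f(x)k(x,y)g(y)\,\mu(dx)\nu(dy)$ has marginals $\mu$ and $\nu$.

\begin{theorem}\label{thm:static}
If $K^\dagger1<\infty$ $\nu$-a.e., then \eqref{eq:static} has a solution $(f,g)$. Every solution agrees a.e.\ with $(\lambda f,g/\lambda)$ for some constant $\lambda>0$.
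\end{theorem}

The proof, given in Appendix A, uses the iteration
\begin{equation}\label{eq:scheme}
g_0=0,\qquad f_m=\frac{1}{\eps+Kg_m},\qquad g_{m+1}=\frac{1}{\max\{h,K^\dagger f_m\}},
\end{equation}
with a constant $\eps>0$ and a positive function $h$. The damping $\eps$ leaves some mass untransported. Hence the floor $h$ must be active somewhere, and $h$ is chosen so that this prevents $f$ from blowing up as $\eps\downarrow0$. In the limit all the mass is transported, and the floor has no effect.

\section{Schr\"odinger systems with unbalanced marginals}\label{sec:unbalanced}

\subsection{The prior and the marginals}

The setting is that of \cite{CGP21}. The prior is a diffusion
\[
dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t
\]
in $\R^n$, with $a=\sigma\sigma'$ positive definite. It is killed at a continuous rate $V\ge0$ that does not vanish identically on $[0,1]\times\R^n$. We write $q(s,x,t,y)$, $s<t$, for the transition density of the killed process, so that $\int q(s,x,t,y)dy\le1$. As in \cite[Appendix B]{CGP21}, the coefficients are assumed regular enough for this fundamental solution to exist and be continuous and strictly positive. The probability that a particle starting at $x$ is killed by time $1$ is
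\begin{equation}\label{eq:r}
r(x)=\int_0^1\!\!\int q(0,x,t,y)V(t,y)\,dy\,dt\in(0,1].
\end{equation}
The observed marginals are densities $\rho_0,\rho_1$ on $\R^n$ with
\[
\int\rho_0=1,\qquad c:=1-\int\rho_1\in[0,1].
\]

\subsection{Generalized Schr\"odinger system}

The system of \cite{CGP21} consists of the evolution equations
\begin{subequations}\label{eq:pde}
\begin{align}
\partial_t\hat\varphi&=-\nabla\cdot(b\hat\varphi)-V\hat\varphi+\frac12\sum_{i,j=1}^n\frac{\partial^2(a_{ij}\hat\varphi)}{\partial x_i\partial x_j},
&\frac{d\hat\psi}{dt}&=\int V\hat\varphi\,dx,\quad\hat\psi(0)=0,\\
\partial_t\varphi&=-b\cdot\nabla\varphi+V\varphi-\frac12\sum_{i,j=1}^na_{ij}\frac{\partial^2\varphi}{\partial x_i\partial x_j}-V\psi,
&\frac{d\psi}{dt}&=0,
\end{align}
\end{subequations}
and the boundary conditions
\begin{equation}\label{eq:boundary}
\varphi(0,\cdot)\hat\varphi(0,\cdot)=\rho_0,\qquad
\varphi(1,\cdot)\hat\varphi(1,\cdot)=\rho_1,\qquad
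\psi(1)\hat\psi(1)=c.
\end{equation}
Densities that agree a.e.\ are identified. As in the original proof, \eqref{eq:pde} is understood through the fundamental solution. That is, $\psi$ is a constant and
\begin{subequations}\label{eq:integral}
\begin{align}
\hat\varphi(t,y)&=\int q(0,x,t,y)\hat\varphi(0,x)\,dx,&&0<t\le1,\\
\hat\psi(t)&=\int_0^t\!\!\int V(s,y)\hat\varphi(s,y)\,dy\,ds,&&0\le t\le1,\\
\varphi(t,x)&=\int q(t,x,1,y)\varphi(1,y)\,dy+\psi\int_t^1\!\!\int q(t,x,s,y)V(s,y)\,dy\,ds,&&0\le t<1.
\end{align}
\end{subequations}

\begin{theorem}[{\cite[Theorem 9]{CGP21}}]\label{thm:main}
The system \eqref{eq:pde}--\eqref{eq:boundary} has a nonnegative solution $(\hat\varphi,\hat\psi,\varphi,\psi)$. Every nonnegative solution is of the form $(\lambda\hat\varphi,\lambda\hat\psi,\varphi/\lambda,\psi/\lambda)$ for some constant $\lambda>0$.
\end{theorem}

The proof, given in Appendix B, is a change of notation. Once the coffin state of \cite{CGP21} is adjoined to the terminal space, the system becomes \eqref{eq:static}.

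\section{Comparison with earlier proofs}\label{sec:comparison}

The proof in \cite{CGP21} treats compact supports and $c>0$. It modifies the iteration so that Birkhoff's theorem gives a strict contraction in the Hilbert metric, obtains a fixed ray, and shows that the associated eigenvalue is $1$. The case $c=0$ is referred to the classical theory. Unbounded supports are referred to \cite{CGP16}, which reworks an extension argument of Jamison.

One could instead combine Appendix B with a known theorem for continuous kernels, after checking that $r$ is continuous. The work then lies in the proof of that theorem. In \cite{Jam74,CGP16} it consists of a compact case followed by a passage to general measures. In \cite[Corollary 2.6]{GNB22} it consists of a finitely supported case, a stability theorem proved by differentiation of measures, and a factorization of the limiting density. Entropy minimization \cite{Leo14,Nut22} requires a coupling of finite entropy, and Section \ref{sec:example} shows that the hypotheses of Theorem \ref{thm:main} do not provide one.

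The closest argument is Fortet's \cite{For40,EP19,Leo19}. From it we take the use of a truncated monotone iteration, and the final step in which \eqref{eq:tonelli} turns an inequality into an equality. The versions in \cite{Leo19} assume an integrability or a domination condition on the kernel, and L\'eonard suggests there that the method be improved in the direction of dispensing with integrability estimates. Two things have to be secured in such a scheme: a dominating function for the decreasing limit, and the nondegeneracy of that limit. Here the first is produced by a preliminary increasing limit, and the second by the choice of $h$. To our knowledge, these two steps are new.

The term $\eps$ plays the role of the option of remaining unmatched in matching models, which are also solved by monotone proportional fitting; see \cite{GKW15}. For uniqueness we use the familiar device of testing a difference of solutions against a bounded increasing function, and we claim no novelty for it.

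\section{Example}\label{sec:example}

Let $n=1$, $b=0$, $\sigma=1$ and $V\equiv1$, so that $q(0,x,1,y)=e^{-1}(2\pi)^{-1/2}e^{-(y-x)^2/2}$. Take
\[
\rho_0={\bf 1}_{[0,1]},\qquad\rho_1(y)=\frac{s}{\pi(1+y^2)},\qquad0<s\le1.
\]
The terminal density of the prior has Gaussian tails, while $\rho_1$ has no second moment. Hence every law with these marginals has infinite entropy relative to the prior. Theorem \ref{thm:main} applies nonetheless.

The example also shows that the value $+\infty$ has to be allowed in the theorem, whatever the proof. For any solution, $\varphi(0,\cdot)$ is bounded away from zero on $[0,1]$, so $\hat\varphi(0,\cdot)=\rho_0/\varphi(0,\cdot)$ is integrable and supported in $[0,1]$. Thus $\hat\varphi(1,y)\le Ce^{-(y-1)^2/2}$ for $y\ge1$. Since $\varphi(1,\cdot)=\rho_1/\hat\varphi(1,\cdot)$, there is a constant $C'>0$ with
\[
\varphi(0,x)\ge C'e^{(1-x^2)/2}\int_1^\infty\frac{e^{(x-1)y}}{1+y^2}\,dy=\infty\qquad\text{for }x>1.
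\]
Such values occur only where there is no mass. In general, \eqref{eq:boundary} makes $\varphi(i,\cdot)$ and $\hat\varphi(i,\cdot)$ finite a.e.\ on $\{\rho_i>0\}$ for $i=0,1$, and makes $\hat\psi$ finite if $c>0$. For $0<t<1$, the Chapman--Kolmogorov equation gives $\int\varphi(t,x)\hat\varphi(t,x)dx\le1$. If $c<1$, both factors are positive, and so both are finite a.e.

\section{Concluding remarks}\label{sec:conclusion}

The proof uses only that the kernel is positive and measurable and that $K^\dagger1$ is finite a.e. Applying Theorem \ref{thm:static} to the kernel $w(x)k(x,y)$ shows that \eqref{eq:static} is solvable whenever $K^\dagger w<\infty$ a.e.\ for some $w:\sX\to(0,\infty)$. This condition is also necessary, since a solution provides $w=f$.

Our argument concerns existence and uniqueness, and it gives no rate of convergence for the Fortet-IPF-Sinkhorn algorithm. For geometric rates with compactly supported marginals we refer to \cite{CGP21,EKRW26}.

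\section{Appendix A: Proof of Theorem \ref{thm:static} on positive kernels}

After removing a $\nu$-null set, we may assume that $K^\dagger1<\infty$ on all of $\sY$. Let $h(y)$ be the largest of the numbers $1,\frac12,\frac13,\dots$ for which
\[
\mu\{x:k(x,y)\ge h(y)\}\ge\tfrac12 .
\]
It exists because $k>0$, and it is measurable in $y$ by Tonelli's theorem. Two sets of measures at least $\frac12$ and $\frac34$ overlap in measure at least $\frac14$. Therefore, for any $f\ge0$,
\begin{equation}\label{eq:floor}
\mu\{f\ge4\}\ge\tfrac34\quad\Longrightarrow\quad K^\dagger f\ge h\ \text{ on }\sY.
\end{equation}

\subsection{Existence: the limit $m\to\infty$}

Fix $\eps>0$ and consider \eqref{eq:scheme}. Both updates reverse order and $g_1\ge g_0$, so
\[
g_m\uparrow g^\eps\le1/h,\qquad f_m\downarrow f^\eps,\qquad f_m\le1/\eps .
\]
Then $Kg_m\uparrow Kg^\eps$ by monotone convergence, and $K^\dagger f_m\downarrow K^\dagger f^\eps<\infty$ by dominated convergence. Hence
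\begin{equation}\label{eq:damped}
f^\eps=\frac1{\eps+Kg^\eps},\qquad g^\eps=\frac1{\max\{h,K^\dagger f^\eps\}}.
\end{equation}

Note that $g_mK^\dagger f_m\le g_{m+1}K^\dagger f_m\le1$. By induction, each $Kg_m$ is finite a.e.: if $Kg_m$ is, then $f_m>0$ a.e., while $\int f_mKg_{m+1}\,d\mu\le1$ by \eqref{eq:tonelli}. Thus $f_m(\eps+Kg_m)=1$ a.e., and \eqref{eq:tonelli} gives
\[
1=\eps\int f_m\,d\mu+\int g_mK^\dagger f_m\,d\nu .
\]
The integrands are bounded by $1/\eps$ and $1$, and all the factors have finite limits. By dominated convergence,
\begin{equation}\label{eq:balance}
1=\eps\int f^\eps\,d\mu+\int g^\eps K^\dagger f^\eps\,d\nu .
\end{equation}
This balance of mass has two consequences:
\begin{equation}\label{eq:two}
Kg^\eps<\infty\quad\mu\text{-a.e.},\qquad\qquad\mu\{f^\eps\ge4\}<\tfrac34 .
\end{equation}
The first holds because, by \eqref{eq:tonelli} and \eqref{eq:damped}, the right side of \eqref{eq:balance} equals $\int f^\eps(\eps+Kg^\eps)\,d\mu=\mu\{Kg^\eps<\infty\}$. If the second failed, \eqref{eq:floor} and \eqref{eq:damped} would give $g^\eps K^\dagger f^\eps\equiv1$. Then \eqref{eq:balance} would force $f^\eps=0$ a.e., contradicting $\mu\{f^\eps\ge4\}\ge\frac34$.

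\subsection{Existence: the limit $\eps\to0$}

By induction on $m$, lowering $\eps$ can only raise $f_m$ and lower $g_m$. So, as $\eps$ runs through $1,\frac12,\frac13,\dots$, we have $f^\eps\uparrow f$ and $g^\eps\downarrow g$. Then $K^\dagger f^\eps\uparrow K^\dagger f$ by monotone convergence. Also $Kg^\eps\downarrow Kg<\infty$ a.e., by dominated convergence and the first part of \eqref{eq:two} at $\eps=1$. Thus \eqref{eq:damped} becomes
\[
f=\frac1{Kg}\quad\mu\text{-a.e.},\qquad g=\frac1{\max\{h,K^\dagger f\}}.
\]
The second part of \eqref{eq:two} gives $\mu\{f=\infty\}\le\frac34$. Hence $g$ is not a.e.\ zero, and $Kg>0$ everywhere because $k>0$. It follows that $fKg=1$ a.e. Finally, $gK^\dagger f\le1$, while $\int gK^\dagger f\,d\nu=1$ by \eqref{eq:tonelli}. So $gK^\dagger f=1$ a.e., and $(f,g)$ solves \eqref{eq:static}.

\subsection{Uniqueness}

Let $(f,g)$ and $(\tilde f,\tilde g)$ solve \eqref{eq:static}. All four functions are then positive and finite a.e. Put $u=\tilde f/f$ and $v=g/\tilde g$. The measures
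\[
d\pi=f(x)k(x,y)g(y)\,\mu(dx)\nu(dy)\qquad\text{and}\qquad\frac{u(x)}{v(y)}\,d\pi
\]
both have marginals $\mu$ and $\nu$. They therefore give the same integral to the bounded function $\arctan u(x)-\arctan v(y)$, that is,
\[
\int\big(\arctan u(x)-\arctan v(y)\big)\Big(\frac{u(x)}{v(y)}-1\Big)\,d\pi=0 .
\]
The integrand is positive unless $u(x)=v(y)$, and $\pi$ is equivalent to $\mu\otimes\nu$. Hence $u(x)=v(y)$ for a.e.\ $(x,y)$, so $u$ and $v$ are a.e.\ equal to one constant $\lambda>0$. \hfill$\square$

\section{Appendix B: Proof of Theorem \ref{thm:main} on the generalized system}

Let $\coffin$ denote the coffin state, and take
\[
\sX=\R^n,\qquad\mu=\rho_0\,dx,\qquad\sY=\R^n\cup\{\coffin\},\qquad\nu=\rho_1\,dy+c\,\delta_\coffin,
\]
\[
k(x,y)=q(0,x,1,y)\quad\text{for }y\in\R^n,\qquad k(x,\coffin)=r(x).
\]
The kernel $k$ is positive and finite, by \eqref{eq:r}. Since $\int_{\R^n}K^\dagger1(y)\,dy\le1$ and $K^\dagger1(\coffin)\le1$, Theorem \ref{thm:static} applies.

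By \eqref{eq:integral}, a solution of the evolution equations is determined by its data $\hat\varphi(0,\cdot)$, $\varphi(1,\cdot)$ and $\psi$, which may be chosen freely. Suppose that the data have the form
\begin{equation}\label{eq:data}
\hat\varphi(0,\cdot)=f\rho_0,\qquad\varphi(1,\cdot)=g\rho_1,\qquad\psi=c\,g(\coffin).
\end{equation}
Then \eqref{eq:integral} and Tonelli's theorem give
\[
\varphi(0,\cdot)=Kg,\qquad\hat\varphi(1,\cdot)=K^\dagger f\ \text{ on }\R^n,\qquad\hat\psi(1)=K^\dagger f(\coffin),
\]
so the boundary conditions \eqref{eq:boundary} are exactly \eqref{eq:static}. This proves existence, and uniqueness up to scaling among solutions of the form \eqref{eq:data}.

It remains to see that every solution has this form. Since $\int\rho_0=1$, neither $\hat\varphi(0,\cdot)$ nor $\varphi(0,\cdot)$ is a.e.\ zero. The latter implies that $\psi>0$ or that $\varphi(1,\cdot)$ is not a.e.\ zero. As $q$ and $r$ are positive, \eqref{eq:integral} now shows that $\hat\varphi(1,\cdot)$, $\hat\psi(1)$ and $\varphi(0,\cdot)$ are strictly positive. By \eqref{eq:boundary}, then, $\hat\varphi(0,\cdot)=0$ a.e.\ on $\{\rho_0=0\}$, $\varphi(1,\cdot)=0$ a.e.\ on $\{\rho_1=0\}$, and $\psi=0$ if $c=0$. So \eqref{eq:data} holds for suitable $f$ and $g$. \hfill$\square$

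\end{document}
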